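\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The finite-size criterion for the skew shift]{A short proof of the finite-size criterion for the skew-shift Schr\"odinger cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Lemm and Schlag showed that three explicit conditions at a finite scale force the Lyapunov exponent of the skew-shift Schr\"odinger cocycle, with cosine potential and golden ratio frequency, to be positive. We give a short proof of all three versions of their theorem, with the same constants. They follow from one criterion in which the permitted measure of the exceptional sets does not depend on the initial scale. The argument rests on a moment bound that holds at all scales without any positivity assumption. It needs neither the Riesz representation of subharmonic functions nor Weyl sums.
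\end{abstract}

\maketitle

\section{Introduction}

How much randomness does a product of unimodular matrices need in order to grow exponentially? For the transfer matrices of a discrete Schr\"odinger operator with an i.i.d.\ potential, any nontrivial disorder is enough, by Furstenberg's theorem~\cite{Fur}. For the potential $2\lambda\cos(2\pi(x+n\omega))$ with $\omega$ irrational, the Lyapunov exponent vanishes on the spectrum when $0<\lambda\le1$. The skew shift
\[
T(x,y)=(x+y,\,y+\omega),\qquad (x,y)\in\T^2=(\R/\Z)^2,
\]
is expected to side with the random model. Its transfer matrices are
\begin{equation}\label{eq:Mn}
M_n(x,y)=\prod_{j=n}^{1}
\begin{bmatrix}
2\lambda\cos\big(2\pi(x+jy+j(j-1)\omega/2)\big)-E&-1\\ 1&0
\end{bmatrix},
\end{equation}
and its Lyapunov exponents in finite and infinite volume are defined by
\[
u_n=\frac1n\log\|M_n\|,\qquad L_n=\int_{\T^2}u_n\,dx\,dy,\qquad L=\lim_{n\to\infty}L_n .
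\]
Here $\|\cdot\|$ is the operator norm, and the limit exists by subadditivity. We suppress the dependence on $\lambda$ and $E$.

The conjecture is that $L>0$ for all $\lambda>0$ and $E\in\R$. Herman's bound $L\ge\log\lambda$ from~\cite{Her} settles the case $\lambda>1$. Bourgain, Goldstein and Schlag~\cite{BGS} treated analytic potentials at large coupling by an induction on scales; see~\cite{WPP} for a recent extension to vector frequencies. For small $\lambda$ there are partial results, for example~\cite{B,Kr}. Han, Lemm and Schlag~\cite{HLS} computed the constants in the induction of~\cite{BGS} and obtained a finite-size criterion which applies below Herman's threshold. It involves the Lebesgue measure $|\cB_n|$ of the sets
\[
\cB_n=\big\{(x,y)\in\T^2:\ |u_n(x,y)-L_n|>\tfrac1{10}L_n\big\}.
\]
The purpose of this paper is to give a short proof of their main results, which we collect in one statement.

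\begin{thm}[{\cite[Theorems 1.1, 1.3 and 1.4]{HLS}}]\label{thm:HLS}
Let $\omega=\frac{\sqrt5-1}{2}$, $\lambda\in[\frac12,1]$ and $E\in[-2-2\lambda,2+2\lambda]$. Let $(N_0,\gamma_0,b)$ be one of the triples
\[
(2\times10^{37},\,2\times10^{-4},\,21),\quad
(3\times10^{5},\,2\times10^{-4},\,141),\quad
(3\times10^{4},\,2\times10^{-3},\,165).
\]
Suppose that
\begin{enumerate}[label=(\roman*).]
\item $L_{N_0}\ge\gamma_0$,
\item $L_{N_0}-L_{2N_0}\le L_{N_0}/8$,
\item $\max(|\cB_{N_0}|,|\cB_{2N_0}|)\le N_0^{-b}$.
\end{enumerate}
Then $L\ge\frac12L_{N_0}>0$.
\end{thm}

The three cases are instances of the following criterion.

\begin{thm}\label{thm:main}
Let $\omega=\frac{\sqrt5-1}{2}$, $\lambda\in(0,1]$ and $E\in[-2-2\lambda,2+2\lambda]$. Suppose that some positive integer $N_0$ satisfies
\begin{enumerate}[label=(\roman*).]
\item $N_0L_{N_0}\ge30$,
\item $L_{N_0}-L_{2N_0}\le L_{N_0}/8$,
\item $\max(|\cB_{N_0}|,|\cB_{2N_0}|)\le(10^{-10}L_{N_0})^{50}$.
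\end{enumerate}
Then $L\ge\frac12L_{N_0}>0$.
\end{thm}

\begin{rmk}
\begin{enumerate}[label=(\roman*).]
\item Both theorems are conditional, and we do not verify their hypotheses. Kielstra and Lemm~\cite{KL} checked the first two conditions of Theorem~\ref{thm:HLS} numerically for $N_0=3\times10^4$, $\lambda=\frac12$ and two energies.
\item The criterion of Theorem~\ref{thm:main} is also necessary. Indeed, $u_n\to L$ almost everywhere by the Furstenberg--Kesten theorem. So if $L>0$, then $|\cB_n|\to0$ and the three conditions hold for every large $N_0$.
\end{enumerate}
\end{rmk}

As in~\cite{BGS,HLS}, the proof alternates between the avalanche principle and a deviation estimate. The difference lies in the source of the latter. We show that
\begin{equation}\label{eq:intro}
\|u_N-L_N\|_{L^p(\T^2)}\le15p^4\Big(L_m-L_N+\sqrt{m/N}+1/m\Big)^{1/5}
\end{equation}
whenever $m$ divides $N$ and $2\le p<\infty$. There are two steps. First, the variance of $u_N$ is controlled by subadditivity and a mean ergodic theorem. Since this takes place in $L^2$, orthogonality of characters does the work of Weyl differencing. Second, the variance controls the higher moments, uniformly in $N$. The reason is that $u_N$ is almost invariant under $T$, while a rectangle of size $\eps\times\eps/N$ is the base of a Rokhlin tower of measure at least $\eps^3$. Hence the mean of $u_N-L_N$ over \emph{every} such rectangle is small, and an inequality for logarithms of trigonometric polynomials removes the averaging. This step replaces the effective Riesz representation and the two splitting lemmas of \cite[Sections 2--4]{HLS}.

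In view of \eqref{eq:intro}, the avalanche principle is needed only to bound the number $L_m-L_N$, and a crude form of it suffices. The induction then has a single parameter.

Several ideas are borrowed. Improving a weak deviation estimate by means of subharmonicity and the Hilbert transform is the idea behind the splitting lemma of~\cite{BGS}. Almost invariance, and the comparison of $u_N$ with ergodic averages, are standard in this subject~\cite{BG,GS,BGS}. The use of a one-sided bound on the derivative of a conjugate function goes back to Ganelius' proof~\cite{Gan} of the Erd\H{o}s--Tur\'an inequality; a related one-sided bound for Poisson averages appears in~\cite{WPP}. The sources for the avalanche principle are given in Section~\ref{sec:AP}. The proof itself quotes only two classical theorems, the Fej\'er--Riesz factorization and the M.~Riesz inequality, and both are stated where they are used.

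\section{Bounds on the Transfer Matrices}

From now on $\omega$, $\lambda$ and $E$ are as in Theorem~\ref{thm:main}. We write $e(x)=e^{2\pi ix}$, and $\av{f}$ and $\|f\|_p$ for the mean and the $L^p$ norm on $\T$ or $\T^2$. The map $T$ is invertible and preserves Lebesgue measure. The only property of $\omega$ that we use is
\begin{equation}\label{eq:gold}
\|k\omega\|_\T:=\operatorname{dist}(k\omega,\Z)\ge\frac1{3|k|},\qquad k\in\Z\setminus\{0\}.
\end{equation}
To see it, let $r$ be the integer nearest to $k\omega$. Then
\[
1\le|r^2+rk-k^2|=|r-k\omega|\,|r-k\omega+\sqrt5\,k|\le3|k|\,\|k\omega\|_\T.
\]

\subsection{Elementary bounds}
In order to deal with smooth functions, we use the Hilbert--Schmidt norm and set
\[
v_n=\frac1n\log\|M_n\|_{\HS}.
\]
This norm is submultiplicative, and it is at most $\sqrt{38}<e^2$ on each factor in \eqref{eq:Mn} and on its inverse. Therefore
\begin{equation}\label{eq:uv}
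0\le u_n\le v_n\le2,\qquad v_n-u_n\le\frac{\log\sqrt2}{n}\le\frac1{2n}.
\end{equation}
The cocycle identity $M_{n+k}=(M_n\circ T^k)M_k$ shows that $L_N\le L_m$ whenever $m\mid N$. It also gives $M_n\circ T^k=(M_k\circ T^n)M_nM_k^{-1}$, and hence
\begin{equation}\label{eq:inv}
|v_n\circ T^k-v_n|\le\frac{4k}{n},\qquad k\ge0.
\end{equation}

\subsection{A one-sided bound}
Let $\cH$ be the Hilbert transform on $\T$, that is, the Fourier multiplier $-i\operatorname{sgn}k$. On $\T^2$ we write $\cH_x$ and $\cH_y$ for its action in one variable. Analyticity enters the proof only through the next lemma.

\begin{lm}\label{lm:onesided}
Everywhere on $\T^2$,
\[
\partial_x\cH_xv_n\le2\pi,\qquad\partial_y\cH_yv_n\le2\pi n.
\]
\end{lm}

\begin{proof}
By the Fej\'er--Riesz theorem \cite[Section 1.2]{Sz}, a strictly positive trigonometric polynomial of degree at most $d$ has the form
\[
P(x)=c\prod_{j=1}^d|1-a_je(x)|^2,\qquad c>0,\quad|a_j|<1.
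\]
With $\zeta=a_je(x)$, the Hilbert transform of $\log|1-\zeta|^2$ is $2\operatorname{Im}\log(1-\zeta)$. The derivative of this function in $x$ is
\[
-4\pi\operatorname{Re}\frac{\zeta}{1-\zeta}=2\pi\Big(1-\frac{1-|\zeta|^2}{|1-\zeta|^2}\Big)\le2\pi.
\]
Thus $(\cH\log P)'\le2\pi d$. Now $2nv_n$ is the logarithm of $\|M_n\|_{\HS}^2$, which is a strictly positive trigonometric polynomial of degree at most $2n$ in $x$ and at most $2(1+\dots+n)\le2n^2$ in $y$.
\end{proof}

\section{$\T^1$ and $\T^2$ Moment Lemmas}

We use the M.~Riesz inequality with the constant of Pichorides~\cite{Pic}: for $2\le p<\infty$ and real $f\in L^p(\T)$,
\begin{equation}\label{eq:Riesz}
\|\cH f\|_p\le\cot\Big(\frac{\pi}{2p}\Big)\|f\|_p\le\frac{2p}{\pi}\|f\|_p.
\end{equation}
It shows that a function obeying a one-sided bound as in Lemma~\ref{lm:onesided} is controlled by its local averages.

\begin{lm}\label{lm:T1}
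Let $f:\T\to\R$ be smooth, with $(\cH f)'\le2\pi d$ for some $d>0$. For $h>0$ put $f_h(x)=\frac1h\int_0^hf(x+t)\,dt$. Then for $2\le p<\infty$,
\[
\|f\|_p\le p^2\big(\|f_h\|_p+dh\big).
\]
\end{lm}

\begin{proof}
Let $w=\cH f$. For $t\ge0$ we have $w(x+t)-2\pi dt\le w(x)\le w(x-t)+2\pi dt$. Averaging over $t\in[0,h]$ gives
\[
|w(x)|\le\max\big(|w_h(x)|,|w_h(x-h)|\big)+\pi dh,
\]
so that $\|w\|_p\le\sqrt2\,\|w_h\|_p+\pi dh$. Note that $w_h=\cH f_h$ and $f=\av{f_h}-\cH w$. Two applications of \eqref{eq:Riesz} yield
\[
\|f\|_p\le\|f_h\|_p+\frac{2p}{\pi}\|w\|_p\le\Big(1+\frac{4\sqrt2}{\pi^2}p^2\Big)\|f_h\|_p+2p\,dh.
\]
This implies the claim, since $4\sqrt2/\pi^2<3/4$ and $p\ge2$.
\end{proof}

On $\T^2$, the local averages of $v_N$ can be estimated with the help of the dynamics.

\begin{lm}\label{lm:T2}
For $N\ge1$ and $2\le p<\infty$,
\[
\|v_N-\av{v_N}\|_p\le7p^4\,\|v_N-\av{v_N}\|_2^{2/5}.
\]
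\end{lm}

\begin{proof}
Put $f=v_N-\av{v_N}$ and $\eps=\|f\|_2^{2/5}$. Since $|f|\le2$, we may assume that $0<\eps<\frac12$. Let $F(x,y)$ be the mean of $f$ over the rectangle
\[
Q=[x,x+\eps]\times[y,y+\eps/N].
\]
For $1\le k\le\eps N$, the bound \eqref{eq:gold} gives $\|k\omega\|_\T\ge1/(3\eps N)>\eps/N$. Hence the sets $T^kQ$, $0\le k\le\eps N$, have disjoint projections to the second coordinate, and their union $U$ satisfies $|U|\ge\eps N|Q|=\eps^3$. By \eqref{eq:inv}, the mean of $f$ over each of these sets, and thus over $U$, is within $4\eps$ of $F(x,y)$. By Cauchy--Schwarz,
\[
|F(x,y)|\le4\eps+|U|^{-1/2}\|f\|_2\le5\eps\qquad\text{for all }(x,y)\in\T^2.
\]

Let $g(x,y)=\frac1\eps\int_0^\eps f(x+t,y)\,dt$. By Lemma~\ref{lm:onesided}, $\partial_x\cH_xf\le2\pi$ and $\partial_y\cH_yg\le2\pi N$. Apply Lemma~\ref{lm:T1} to $f(\cdot,y)$ with $(d,h)=(1,\eps)$, and to $g(x,\cdot)$ with $(d,h)=(N,\eps/N)$. Taking $L^p$ norms in the remaining variable, we get
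\[
\|f\|_p\le p^2(\|g\|_p+\eps),\qquad\|g\|_p\le p^2(\|F\|_p+\eps)\le6p^2\eps.
\]
Therefore $\|f\|_p\le7p^4\eps$.
\end{proof}

\section{A Crude Avalanche Principle}\label{sec:AP}

The avalanche principle is due to Goldstein and Schlag~\cite{GS}, and Duarte and Klein~\cite{DK} proved it for chains of any length. We need only a weak form, a lower bound on the ratio
\[
\rho(X,Y)=\frac{\|XY\|}{\|X\|\,\|Y\|}
\]
for adjacent pieces of a chain. The proof is a matrix version of the local-to-global argument of hyperbolic geometry. That point of view on the avalanche principle is due to Oreg\'on-Reyes~\cite{OR}, and the induction below is close to the one of Sampaio~\cite[Section 2]{Sam}.

\begin{lm}\label{lm:AP}
Let $\eta>0$, and let $g_0,g_1,\dots$ be a finite sequence in $\mathrm{SL}_2(\R)$ with $\|g_j\|\ge2/\eta$ and $\rho(g_{j+1},g_j)\ge3\eta$ for all $j$. Then
\[
\rho(g_k\cdots g_{j+1},\,g_j\cdots g_i)\ge\eta\qquad\text{for all }i\le j<k.
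\]
\end{lm}

\begin{proof}
Let $X,g,Y\in\mathrm{SL}_2(\R)$. The singular value decomposition gives a matrix $r$ of rank one with $\|r\|=\|g\|$ and $\|g-r\|=\|g\|^{-1}$. Because $r$ has rank one, $\|Xr\|\,\|rY\|=\|XrY\|\,\|g\|$. Replacing the three occurrences of $r$ by $g$ costs at most $\|X\|\,\|Y\|$ each, so
\[
\big|\,\|Xg\|\,\|gY\|-\|XgY\|\,\|g\|\,\big|\le3\|X\|\,\|Y\|.
\]
Dividing by $\|X\|\,\|g\|\,\|gY\|$ and by $\|Xg\|\,\|g\|\,\|Y\|$, respectively, we find
\begin{equation}\label{eq:four}
\rho(X,gY)\ge\rho(X,g)-\frac{3}{\|g\|^2\rho(g,Y)},\qquad
\rho(Xg,Y)\ge\rho(g,Y)-\frac{3}{\|g\|^2\rho(X,g)}.
\end{equation}

We now induct on $k-i$, and claim that
\[
\rho(g_k\cdots g_{j+1},\,g_j\cdots g_i)\ge\rho(g_k\cdots g_{j+1},\,g_j)-\eta\ge\rho(g_{j+1},g_j)-2\eta\ge\eta.
\]
The first inequality is trivial if $i=j$. Otherwise it follows from the first bound in \eqref{eq:four} with $g=g_j$, since $\rho(g_j,\,g_{j-1}\cdots g_i)\ge\eta$ by induction. The second inequality is trivial if $k=j+1$. Otherwise it follows from the second bound in \eqref{eq:four} with $g=g_{j+1}$, since $\rho(g_k\cdots g_{j+2},\,g_{j+1})\ge\eta$ by induction.
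\end{proof}

\section{Skew-Shift Sums in $L^2$}

Let $S_Nf=\frac1N\sum_{j=0}^{N-1}f\circ T^j$. We exploit the classical fact that a character which depends on $x$ is orthogonal to all of its iterates under the skew shift.

\begin{lm}\label{lm:mean}
For all $m,N\ge1$,
\[
\|S_Nv_m-\av{v_m}\|_2^2\le10\sqrt{m/N}.
\]
\end{lm}

\begin{proof}
Let $f=v_m-\av{v_m}$. Since $0\le v_m\le2$, we have $\|f\|_2\le\|v_m-1\|_2\le1$. For the same reason, Parseval's identity and Lemma~\ref{lm:onesided} give
\begin{equation}\label{eq:half}
\sum_{k,\ell\in\Z}|\ell|\,|\hat f(k,\ell)|^2=\frac1{2\pi}\av{v_m\,\partial_y\cH_yv_m}\le2m.
\end{equation}
Put $R=\sqrt{mN}$ and $e_{k,\ell}(x,y)=e(kx+\ell y)$, and split
\[
f=f^{\mathrm{high}}+\sum_{k\in\Z}f_k,\qquad f_k=\sum_{|\ell|\le R}\hat f(k,\ell)\,e_{k,\ell}.
\]
By \eqref{eq:half}, $\|S_Nf^{\mathrm{high}}\|_2^2\le\|f^{\mathrm{high}}\|_2^2\le2m/R=2\sqrt{m/N}$.

The function $e_{k,\ell}\circ T^j$ is a unimodular constant times $e_{k,\ell+jk}$. In particular, the functions $S_Nf_k$ are mutually orthogonal. We claim that
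\begin{equation}\label{eq:low}
\|S_Nf_k\|_2^2\le\frac{3R}{N}\|f_k\|_2^2 .
\end{equation}
If $k\ne0$, then $\|S_Ne_{k,\ell}\|_2=N^{-1/2}$. As $f_k$ has at most $3R$ terms, \eqref{eq:low} follows from the triangle and Cauchy--Schwarz inequalities. If $k=0$, then $\hat f(0,0)=0$ and $S_Ne_{0,\ell}=s_\ell e_{0,\ell}$ with $s_\ell=\frac1N\sum_{j=0}^{N-1}e(j\ell\omega)$. Summing the geometric series and using \eqref{eq:gold}, we get
\[
|s_\ell|^2\le|s_\ell|\le\frac1{2N\|\ell\omega\|_\T}\le\frac{3R}{N},\qquad0<|\ell|\le R.
\]
This proves \eqref{eq:low}. Summing over $k$ gives $\|S_N\sum_kf_k\|_2^2\le3\sqrt{m/N}$, and the lemma follows because $(\sqrt2+\sqrt3)^2<10$.
\end{proof}

\section{Estimates Between Two Scales}

The induction consists of two statements which feed each other. According to the first, $\cB_N$ is small if the Lyapunov exponent has dropped little between a much smaller scale and $N$.

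\begin{prop}\label{prop:dev}
Let $m\mid N$, and put $\delta=L_m-L_N+\sqrt{m/N}+1/m$. Then
\begin{equation}\label{eq:moment}
\|u_N-L_N\|_p\le15p^4\delta^{1/5},\qquad2\le p<\infty.
\end{equation}
In particular, if $L_N>0$, then
\begin{equation}\label{eq:dev}
|\cB_N|\le(10^9/L_N)^{50}\,\delta^{10}.
\end{equation}
\end{prop}

According to the second, small exceptional sets at one scale limit the drop over a long range of later scales.

\begin{defn}\label{def:good}
A positive integer $n$ is \emph{$q$-good} if
\[
\text{(a) } nL_n\ge30,\qquad
\text{(b) } L_n-L_{2n}\le\tfrac18L_n,\qquad
\text{(c) } \max(|\cB_n|,|\cB_{2n}|)\le q.
\]
\end{defn}

\begin{prop}\label{prop:drop}
Let $n$ be $q$-good, and let $n\mid m$ and $m\mid N$. Then
\[
L_m-L_N\le\frac{2n}{3m}L_n+\frac{4N}{n}\,q.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:dev}]
By submultiplicativity,
\[
v_N\circ T^k\le\frac mN\sum_{0\le i<N/m}v_m\circ T^{im+k}.
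\]
Averaging over $0\le k<m$ and using \eqref{eq:inv}, we see that $g=S_Nv_m-v_N$ satisfies $g\ge-2m/N$. Also $|g|\le2$, and so $g^2\le2|g|\le2g+8m/N$. By \eqref{eq:uv}, $\av g\le L_m-L_N+\frac1{2m}$. Together with Lemma~\ref{lm:mean}, this gives
\begin{align*}
\|v_N-\av{v_N}\|_2^2\le\|v_N-\av{v_m}\|_2^2
&\le2\|S_Nv_m-\av{v_m}\|_2^2+2\|g\|_2^2\\
&\le20\sqrt{\frac mN}+4(L_m-L_N)+\frac2m+\frac{16m}{N}\le36\,\delta.
\end{align*}
By \eqref{eq:uv}, the functions $u_N-L_N$ and $v_N-\av{v_N}$ differ by at most $\frac1{2N}\le\frac12\delta^{1/5}$. Since $7\cdot36^{1/5}<14.5$, Lemma~\ref{lm:T2} implies \eqref{eq:moment}. Finally, \eqref{eq:dev} follows from Markov's inequality with $p=50$, because $10\cdot15\cdot50^4<10^9$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
Put $a=nL_n\ge30$ and $\eta=e^{-2a/3}$. The set
\[
\mathcal E=\bigcup_{0\le j<N/n}T^{-jn}(\cB_n\cup\cB_{2n})
\]
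has measure at most $2qN/n$. Fix a point outside $\mathcal E$, and consider there the matrices $g_j=M_n\circ T^{jn}$, $0\le j<N/n$. Since $g_{j+1}g_j=M_{2n}\circ T^{jn}$ and $L_{2n}\ge\frac78L_n$, they satisfy
\begin{gather*}
\|g_j\|\ge e^{9a/10}=e^{7a/30}/\eta\ge2/\eta,\\
\rho(g_{j+1},g_j)\ge\exp\Big(\frac9{10}\cdot\frac78\cdot2a-\frac{11}{10}\cdot2a\Big)=e^{-5a/8}=e^{a/24}\eta\ge3\eta.
\end{gather*}
Lemma~\ref{lm:AP} yields $\|M_{(i+1)m}\|\ge\eta\,\|M_m\circ T^{im}\|\,\|M_{im}\|$ for $1\le i<N/m$. Multiplying these inequalities, we obtain
\[
\frac mN\sum_{0\le i<N/m}u_m\circ T^{im}-u_N\le\frac1m\log\frac1\eta=\frac{2n}{3m}L_n\qquad\text{outside }\mathcal E.
\]
The left-hand side is at most $2$ on $\mathcal E$, and its integral over $\T^2$ is $L_m-L_N$. The claim follows.
\end{proof}

\section{Choice of Scales and Proof of the Theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\gamma=L_{N_0}\in(0,2]$, and choose an even integer $K_0$ with
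\begin{equation}\label{eq:K}
(4\times10^9/\gamma)^{10}\le K_0\le(10^{10}/\gamma)^{10}.
\end{equation}
In particular, $\gamma K_0\ge10^3$. For $j\ge0$ define
\[
K_{j+1}=2K_j,\qquad N_{j+1}=K_j^3N_j,\qquad m_j=K_jN_j.
\]
We show by induction that
\begin{equation}\label{eq:ind}
N_j\text{ is $K_j^{-5}$-good}\qquad\text{and}\qquad L_{m_j}\ge\frac\gamma2+\frac{20}{K_j}.
\end{equation}
The theorem follows on letting $j\to\infty$.

The scale $N_0$ is $K_0^{-5}$-good by the hypotheses and the upper bound in \eqref{eq:K}. Proposition~\ref{prop:drop} with $(n,m,N)=(N_0,2N_0,m_0)$ gives
\[
L_{m_0}\ge L_{2N_0}-\frac\gamma3-\frac4{K_0^4}\ge\frac{13}{24}\gamma-\frac4{K_0}\ge\frac\gamma2+\frac{20}{K_0}.
\]
So \eqref{eq:ind} holds for $j=0$.

Assume \eqref{eq:ind} for some $j$. Since $m_{j+1}=2K_j^4N_j$ and $L_{N_j}\le2$, Proposition~\ref{prop:drop} with $(n,m,N)=(N_j,m_j,m_{j+1})$ gives
\begin{equation}\label{eq:step}
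L_{m_j}-L_{m_{j+1}}\le\frac4{3K_j}+\frac8{K_j}\le\frac{10}{K_j}.
\end{equation}
Hence $L_{m_{j+1}}\ge\gamma/2+20/K_{j+1}$, and it remains to check that $N_{j+1}$ is $K_{j+1}^{-5}$-good. Let $N$ be either $N_{j+1}$ or $2N_{j+1}$. Then $m_j\mid N$ and $N\mid m_{j+1}$, so that
\begin{equation}\label{eq:between}
\gamma/2\le L_{m_{j+1}}\le L_N\le L_{m_j}.
\end{equation}
Condition (a) of Definition~\ref{def:good} holds because $N_{j+1}L_{N_{j+1}}\ge2N_0\cdot\gamma/2\ge30$. Condition (b) holds because, by \eqref{eq:step} and \eqref{eq:between},
\[
L_{N_{j+1}}-L_{2N_{j+1}}\le\frac{10}{K_j}\le\frac\gamma{16}\le\frac18L_{N_{j+1}}.
\]
For condition (c) we apply Proposition~\ref{prop:dev} with $m=m_j$. The three terms in $\delta$ are at most $10/K_j$, $1/K_j$ and $1/K_j$, so $\delta\le12/K_j<2^5/K_{j+1}$. By \eqref{eq:dev}, \eqref{eq:between} and the lower bound in \eqref{eq:K},
\[
|\cB_N|\le(4\times10^9/\gamma)^{50}K_{j+1}^{-10}\le K_0^5K_{j+1}^{-10}\le K_{j+1}^{-5}.
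\]
This completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:HLS}}
In all three cases $N_0L_{N_0}\ge60$ and $L_{N_0}\ge10^{-4}$, so that $(10^{-10}L_{N_0})^{50}\ge10^{-700}$. On the other hand,
\[
(2\times10^{37})^{-21}<10^{-777},\qquad(3\times10^5)^{-141}<10^{-705},\qquad(3\times10^4)^{-165}<10^{-715},
\]
where the last bound uses $3^3>10$. Thus the hypotheses of Theorem~\ref{thm:main} are satisfied, and $L\ge\frac12L_{N_0}>0$. \qed

\begin{thebibliography}{WPP}

\bibitem[B]{B} J.~Bourgain, \emph{On the spectrum of lattice Schr\"odinger operators with deterministic potential}, J. Anal. Math. 87 (2002), 37--75.

\bibitem[BG]{BG} J.~Bourgain, M.~Goldstein, \emph{On nonperturbative localization with quasi-periodic potential}, Ann. of Math. (2) 152 (2000), 835--879.

\bibitem[BGS]{BGS} J.~Bourgain, M.~Goldstein, W.~Schlag, \emph{Anderson localization for Schr\"odinger operators on $\Z$ with potentials given by the skew-shift}, Comm. Math. Phys. 220 (2001), 583--621.

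\bibitem[DK]{DK} P.~Duarte, S.~Klein, \emph{The Avalanche Principle and other estimates on Grassmann manifolds}, arXiv:1507.02967.

\bibitem[Fur]{Fur} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem[Gan]{Gan} T.~Ganelius, \emph{Sequences of analytic functions and their zeros}, Ark. Mat. 3 (1954), 1--50.

\bibitem[GS]{GS} M.~Goldstein, W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. (2) 154 (2001), 155--203.

\bibitem[HLS]{HLS} R.~Han, M.~Lemm, W.~Schlag, \emph{Effective multi-scale approach to the Schr\"odinger cocycle over a skew shift base}, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2019.19; arXiv:1803.02034.

\bibitem[Her]{Her} M.~Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension~2}, Comment. Math. Helv. 58 (1983), 453--502.

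\bibitem[KL]{KL} P.~M.~Kielstra, M.~Lemm, \emph{On the finite-size Lyapunov exponent for the Schr\"odinger operator with skew-shift potential}, arXiv:1904.08871.

\bibitem[Kr]{Kr} H.~Kr\"uger, \emph{Multiscale analysis for ergodic Schr\"odinger operators and positivity of Lyapunov exponents}, J. Anal. Math. 115 (2011), 343--387.

\bibitem[OR]{OR} E.~Oreg\'on-Reyes, \emph{The Avalanche Principle and negative curvature}, arXiv:1901.06574.

\bibitem[Pic]{Pic} S.~K.~Pichorides, \emph{On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov}, Studia Math. 44 (1972), 165--179.

\bibitem[Sam]{Sam} L.~M.~Sampaio, \emph{Continuity of the drift in groups acting on strongly hyperbolic spaces}, arXiv:2204.08299.

\bibitem[Sz]{Sz} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\bibitem[WPP]{WPP} C.~Wang, Y.~Peng, D.~Piao, \emph{Positivity and continuity of Lyapunov exponents for multi-frequency skew-shift Schr\"odinger operators}, arXiv:2606.23316.

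\end{thebibliography}

\end{document}
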